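\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cond}{cond}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Qcyc}{\QQ_{\cyc}}
\newcommand{\Kcyc}{K_{\cyc}}
\newcommand{\Ep}{E[p^\infty]}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
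\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\zhe}{\mathord}{mcy}{"11}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{lcor}[lthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fine/plus/minus Selmer groups of twists]{The problems of Greenberg and Kurihara--Pollack for almost all twists of order $p$}
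\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve and $p$ an odd prime such that $E[p]$ is irreducible and Conjecture A of Coates--Sujatha holds. We prove that for $100\%$ of the Dirichlet characters $\psi$ of order $p$, the fine Selmer group of the twist of $E$ by $\psi$ over the cyclotomic $\Zp$-extension is finite, even though its number of generators tends to infinity. Thus Greenberg's problem on the characteristic ideal of the dual fine Selmer group has an affirmative answer for almost all such twists. If $a_p(E)=0$ and one signed $\mu$-invariant of $E$ vanishes, we prove that the plus and minus Selmer groups of almost all twists have coprime characteristic ideals, as Kurihara--Pollack's problem predicts. By recent work of Geng--Zhai, the hypotheses on $\mu$-invariants hold for every $E$ at all but finitely many $p$.
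\end{abstract}

\maketitle

\section{Introduction}

We fix an odd prime $p$ and an elliptic curve $E/\QQ$. Let $\Qcyc$ be the cyclotomic $\Zp$-extension of $\QQ$, with Galois group $\Gamma$ and Iwasawa algebra $\Lambda=\Zp[[X]]$. Let $\Phi_n$ be the $p^n$-th cyclotomic polynomial evaluated at $1+X$, and let $e_n$ be the multiplicity in $E(\Qcyc)\otimes\overline{\QQ}$ of a character of $\Gamma$ of order $p^n$. Greenberg asked whether the fine Selmer group satisfies
\begin{equation}\label{eq:Gr}
\Char_\Lambda\Sel_0(E/\Qcyc)^\vee\stackrel{?}{=}\Big(\prod_{e_n>0}\Phi_n^{e_n-1}\Big)
\end{equation}
(see \cite[Problem~0.7]{KP}). When $E$ has good reduction at $p$ and $a_p(E)=0$, Kurihara and Pollack \cite[Problem~3.2]{KP} asked whether the signed $p$-adic $L$-functions of \cite{Pol} satisfy
\begin{equation}\label{eq:KP}
\gcd(L_p^+,L_p^-)\stackrel{?}{=}\Big(X^{e_0}\prod_{n>0,\,e_n>0}\Phi_n^{e_n-1}\Big).
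\end{equation}

Assuming the finiteness of Tate--Shafarevich groups, Lei \cite{Lei} showed that the right-hand sides are exactly the contributions of the fine and of the plus and minus Mordell--Weil groups. Gambheera and Kundu \cite{GK} studied these groups over abelian fields, and the two problems are compared in \cite{LS}. By Lei's work, \eqref{eq:Gr} amounts to the finiteness of Wuthrich's fine Tate--Shafarevich group $\zhe(E/\Qcyc)$ of \cite{Wut}. This finiteness has two parts. The first is Conjecture A of Coates--Sujatha \cite{CS}:
\begin{itemize}
\item[(A)] $\Sel_0(E/\Qcyc)^\vee$ is finitely generated over $\Zp$.
\end{itemize}
Geng and Zhai \cite{GZ} have recently proved (A) for all but finitely many $p$. The second part says that the characteristic ideal has no zeros in the open unit disc beyond those explained by rational points. It is a counterpart of Greenberg's conjecture that $\lambda=0$ for totally real fields. The evidence for it that we know of comes from computations \cite{KP,Wut} and from families in which an Euler characteristic formula or Kida's formula controls the $\lambda$-invariant \cite{RSu,RSh}.

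In this article we prove the second part for almost all twists of order $p$ of a curve of arbitrary rank. Let $\zeta$ be a primitive $p$-th root of unity, $\cO=\Zp[\zeta]$, $\varpi=\zeta-1$ and $R=\cO[[X]]$. For a Dirichlet character $\psi$ of order $p$, put $W_\psi=\Ep\otimes\cO(\psi)$ and
\[
\Sel_0(E,\psi)=\ker\Big(H^1(\Qcyc,W_\psi)\to\prod_wH^1(\QQ_{\cyc,w},W_\psi)\Big).
\]
There are $\asymp x$ such characters of conductor at most $x$ (see \cite{Wri}). We say that a property holds for \emph{almost all} $\psi$ if the number of exceptions of conductor at most $x$ is $O(x/(\log x)^\delta)$ for some $\delta>0$. We use the same language for cyclic fields of degree $p$.

\begin{lthm}[Theorem~\ref{thm:main}]\label{thmA}
Suppose that $E[p]$ is irreducible and that \textup{(A)} holds. Then $\Sel_0(E,\psi)$ is finite for almost all $\psi$. Moreover, for almost all $\psi$,
\[
\dim_{\Fp}\Sel_0(E,\psi)[\varpi]\gg\log\log\cond(\psi).
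\]
\end{lthm}

Hypothesis (A) is necessary (see Remark~\ref{rk:necessary}). If $\Sel_0(E,\psi)$ is finite and $\chi$ is a character of $\Gamma$ of finite order, then $\psi\chi$ occurs at most once in the Mordell--Weil group, because it occurs once in the local points at $p$. So both sides of the $\psi$-twist of \eqref{eq:Gr} are the unit ideal, and Greenberg's formula holds for almost all twists. Nothing is assumed about Tate--Shafarevich groups. In terms of $E$ itself, we obtain:

\begin{lthm}[Theorem~\ref{thm:fields}]\label{thmB}
Keep the hypotheses of Theorem~\ref{thmA}. For almost all cyclic fields $K$ of degree $p$, the restriction $\Sel_0(E/\Qcyc)\to\Sel_0(E/\Kcyc)$ is injective with finite cokernel. For these $K$,
\[
\Char_\Lambda\Sel_0(E/\Kcyc)^\vee=\Char_\Lambda\Sel_0(E/\Qcyc)^\vee,
\]
and $\zhe(E/\Kcyc)$ is finite if and only if $\zhe(E/\Qcyc)$ is finite.
\end{lthm}

By contrast, Kida's formula \cite{HM,PW} shows that the $\lambda$-invariants of the ordinary and signed Selmer groups over $\Kcyc$ are large for almost all $K$. Our third result says that the two signed groups nevertheless have no zero in common. For $\psi$ unramified at $p$, cutting out the field $K$, put
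\[
\mathfrak X^\pm_\psi=\Sel^\pm_{p^\infty}(E/\Kcyc)^\vee\otimes_{\Zp[\Gal(K/\QQ)],\psi}\cO ,
\]
where $\Sel^\pm_{p^\infty}$ are the groups of \cite{Kob,KO}.

\begin{lthm}[Theorem~\ref{thm:signed}]\label{thmC}
Suppose that $E$ has good reduction at $p$ with $a_p(E)=0$, and that one of $\Sel^\pm_{p^\infty}(E/\Qcyc)^\vee$ is finitely generated over $\Zp$. For almost all $\psi$ unramified at $p$,
\[
\gcd\big(\Char_R\mathfrak X^+_\psi,\ \Char_R\mathfrak X^-_\psi\big)=(1).
\]
\end{lthm}

This is the algebraic form of \eqref{eq:KP} for these twists (see Remark~\ref{rk:KP}). The module $E[p]$ is irreducible for $p>163$ by \cite{Maz}. By \cite[Theorems~1.2 and~1.3]{GZ}, both signed $\mu$-invariants of $E$ vanish at all but finitely many supersingular primes, and (A) holds at all but finitely many primes. These results, which are used nowhere else in the article, give:

\begin{lcor}
For every elliptic curve $E/\QQ$, the conclusions of Theorems~\ref{thmA} and~\ref{thmB} hold for all but finitely many $p$, and that of Theorem~\ref{thmC} holds for all but finitely many supersingular $p$.
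\end{lcor}

Our results are statistical. They do not decide \eqref{eq:Gr} or \eqref{eq:KP} for the untwisted curve.

We now describe the proof. Following Smith \cite{Smi}, we divide the family into grids, and we study the $\varpi$-adic digits of the Selmer data by taking differences over cubes of twists and estimating bilinear character sums. Smith treats one Galois representation at a time. Here we must exclude a zero at all points of the open unit disc at once, and the module has an unbounded number of generators. We present it by an $(n+1)\times n$ matrix over $R$ (\S\ref{sec:pres}), and we show that certain off-diagonal digits of this matrix are equidistributed (\S\ref{sec:equi}). The remaining digits involve symbols akin to the spins of \cite{FIMR}, which we cannot control. We scale the matrix so that they have less influence than the digits we do control, uniformly in the disc (Lemma~\ref{lem:spread}). We then apply to a resultant the multiplicity argument that Oesterl\'e \cite{Oes} used for $p$-adic hypersurfaces (\S\ref{sec:proofA}).

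\section{Notation}\label{sec:notation}

From now on, $E[p]$ is irreducible and (A) holds. Implied constants may depend on $E$ and $p$.

\begin{defn}\hfill
\begin{itemize}
\item $S_E$ consists of $p$ and the primes of bad reduction. For a finite set of primes $S$, $G_S$ is the Galois group of the maximal extension of $\QQ$ unramified outside $S\cup\{\infty\}$.
\item For a prime $v$, $G_v$ is a decomposition group and $h^i_v=\dim H^i(G_v,E[p])$. We write $\sha^i_S$ for the kernel of $H^i(G_S,E[p])\to\bigoplus_{v\in S}H^i(G_v,E[p])$.
\item $x$ is a large real number, $L=\log x$ and $\ell=\log L$. A set of characters is \emph{negligible} if it has $O(xL^{-\delta})$ elements for some fixed $\delta>0$.
\item $\EE$ denotes an average over a finite set, and $\be(a)=\exp(2\pi ia/p)$ for $a\in\Fp$.
\end{itemize}
\end{defn}

We use the duality theorems of \cite{NSW} freely. They show that if $S\supset S_E$ and $\sha^1_S=0$, then $\sha^2_S=0$ and
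\begin{equation}\label{eq:h1}
\dim H^1(G_S,E[p])=1+\sum_{v\in S}h^2_v .
\end{equation}

Let $G=\Gal(\QQ(E[p])/\QQ)$. Complex conjugation has distinct eigenvalues, so $E[p]$ is absolutely irreducible. By \cite[Proposition~15]{Ser}, either $G=\mathrm{GL}_2(\Fp)$ or $p\nmid|G|$. In both cases $G$ has no quotient of order $p$, and $H^1(G,E[p])=0$. Hence $\QQ(E[p],\mu_{p^2})$ has Galois group $G\times\mathbb Z/p$, and
\begin{equation}\label{eq:onto}
\text{each non-zero }c\in H^1(\QQ,E[p])\text{ maps }G_{\QQ(E[p],\mu_{p^2})}\text{ onto }E[p].
\end{equation}
Let $g$ generate a Sylow $p$-subgroup of $G$. Let $U=E[p]^g$, and fix a basis $u_1,\dots,u_d$ of $U$. Thus $d=1$ if $g\ne1$ and $d=2$ if $g=1$.

\begin{defn}
Let $r\notin S_E$ be a prime with $r\equiv1\pmod p$, so that $h^0_r=h^2_r=h^1_r/2$.
\begin{itemize}
\item As in \cite{MR}, $r$ is \emph{silent} if $h^0_r=0$.
\item $r$ is \emph{special} if its Frobenius is conjugate to $g$ and $r\not\equiv1\pmod{p^2}$.
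\end{itemize}
\end{defn}

\begin{remark}\label{rk:density}
Silent primes have positive density. Otherwise $G\cap\mathrm{SL}_2(\Fp)$ would be a normal $p$-subgroup, hence trivial, and $G$ would be abelian.

Give each prime $r\equiv1\pmod p$ the weight $h^2_r$. The share of the special primes is $\frac{p-1}{p}$ if $g=1$, and $\frac{p-1}{p}\cdot\frac{p^2-1}{p^2+1}$ otherwise. In particular it is at least $8/15$.
\end{remark}

Fix a primitive $p$-th root of unity $\zeta_0\in\overline\QQ$, and use it to view the Weil pairing $\langle\ ,\ \rangle$ as $\Fp$-valued. For each $r$ as above, choose in $G_r$ a Frobenius element $\sigma_r$ and a lift $\tau_r$ of a generator of tame inertia with $\tau_r(r^{1/p})=\zeta_0r^{1/p}$. If $r$ is special, choose $G_r$ so that $\sigma_r$ acts on $E[p]$ as $g$. Let $\ind_r:G_\QQ\to\Fp$ be the homomorphism of conductor $r$ with $\ind_r(\tau_r)=1$, and put $\psi_r=\zeta^{\ind_r}$.

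\section{Decomposition of the family of characters into grids}

We shall use the following form of the large sieve twice. The argument is standard, but we need uniformity in the field. Characters of $G_K$ are viewed as primitive Hecke characters.

\begin{lemma}\label{lem:sieve}
There is an absolute constant $C$ with the following property. Let $K$ be a number field of degree $m$, and $\mathcal F$ a set of characters of $G_K$ of finite order. Let $Q\ge2$ be an upper bound for $m^m$, for $|\mathcal F|$, and for $|d_K|\,\mathrm N\mathfrak f_\chi$ for all $\chi\in\mathcal F$. Let $Y\ge3$, let $\mathcal P$ be a set of at most $Y$ prime ideals of norm at most $Y$, and let $|\alpha_{\mathfrak p}|\le1$. If $h\ge m$ is an integer with $Y^h\ge Q^C$, then
\[
\sum_{\chi\in\mathcal F}\Big|\frac1Y\sum_{\mathfrak p\in\mathcal P}\alpha_{\mathfrak p}\chi(\mathfrak p)\Big|^{2h}\le(Ch^2\log Y)^h .
\]
\end{lemma}

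\begin{proof}
Put $y=Y^h$ and write $(\sum\alpha_{\mathfrak p}\chi(\mathfrak p))^h=\sum_{\mathrm N\mathfrak a\le y}\beta_{\mathfrak a}\chi(\mathfrak a)$. Then $\sum|\beta_{\mathfrak a}|^2\le h!\,y$. By duality,
\[
\sum_\chi\Big|\sum_{\mathfrak a}\beta_{\mathfrak a}\chi(\mathfrak a)\Big|^2\ll h!\,y\,\max_\chi\sum_{\chi'}\Big|\sum_{\mathfrak a}\chi(\mathfrak a)\overline{\chi'(\mathfrak a)}e^{-\mathrm N\mathfrak a/y}\Big| .
\]
The term $\chi'=\chi$ is $\ll y\,\zeta_K(1+1/\log y)\le y(1+\log y)^m$. For $\chi'\ne\chi$, write the sum as a Mellin integral and move to the line $\mathrm{Re}(s)=1/2$. The convexity bound \cite{Rad} bounds the $L$-function there, with its missing Euler factors, by $Q^{O(1)}(1+|s|)^m$. So the term is at most $y^{1/2}Q^{O(1)}$, with an absolute exponent. For large $C$ these terms contribute at most $y$ in total, and the lemma follows.
\end{proof}

Cover $(\exp(L^{1/100}),x]$ by $O(L^2)$ consecutive intervals $(Y/(1+1/L),Y]$. Call an interval \emph{low} if $Y\le\exp(L^{1/50})$, and \emph{high} otherwise. A \emph{low block} is the set of silent primes in a low interval. A \emph{high block} is the set of special primes in a high interval. By the Chebotarev theorem with its classical error term, a block has $\gg Y/L^2$ elements.

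\begin{defn}
A \emph{grid} is a set of characters
\[
\psi_\br=\psi_0\prod_{i=1}^{s'}\psi_{r_i}^{a_i},\qquad \br=(r_i)\in P_1\times\dots\times P_{s'} .
\]
Here $\psi_0^p=1$, the character $\psi_0$ is unramified at all primes in blocks, $a_i\in\Fp^\times$, and the $P_i$ are subsets of distinct blocks. These blocks are high for $i\le s$ and low for $s<i\le s'$. We write $Y_i$ for the upper endpoint of the $i$-th interval, and $S$ for the union of $S_E$ with the set of primes ramified in $\psi_0$.
\end{defn}

\begin{proposition}\label{prop:grids}
Outside a negligible set, the characters of order $p$ and conductor at most $x$ lie in pairwise disjoint grids, of total size $O(x)$ and with conductors at most $2x$, such that:
\begin{itemize}
\item[(G1)] $|S|+s'\ll\ell$, $s\gg\ell$ and $s'-s\gg\ell$;
\item[(G2)] $|P_i|\ge Y_iL^{-O(1)}$ for all $i$;
\item[(G3)] for $v\in S$, the restriction $\psi_\br|_{G_v}$ is independent of $\br$;
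\item[(G4)] $\sha^1_S=0$.
\end{itemize}
Outside a further negligible set, the characters $\psi_\br$ in these grids satisfy:
\begin{itemize}
\item[(D)] a class in $H^1(G_{S\cup\{r_1,\dots,r_s\}},E[p])$ that is locally trivial at all but at most two of $r_1,\dots,r_s$ is zero.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: prime factors of the conductor.} Let $f(m)$ count the characters of order dividing $p$ and conductor $m$. This function is multiplicative. It equals $p-1$ at $p^2$ and at primes $r\equiv1\pmod p$, and vanishes at the other prime powers. Let $\mathcal P$ be a set of primes congruent to $1$ modulo $p$, and let $\omega_{\mathcal P}(m)$ count the prime factors of $m$ in $\mathcal P$. For $0\le z\le2$, \cite[Theorem~01]{HT} gives
\[
\sum_{m\le y}f(m)z^{\omega_{\mathcal P}(m)}\ll y\exp\Big((z-1)\sum_{r\in\mathcal P,\ r\le y}\frac{p-1}{r}\Big).
\]
We draw two conclusions. For squarefree $m$ prime to $p$, there are $O(f(m)x/m)$ characters whose conductor is at most $2x$ and divisible by $m$. Next, suppose that the sum over $r$ is $c\ell+O(1)$ at $y=x$, and fix $\epsilon>0$. Taking $z$ close to $1$ on either side shows that $|\omega_{\mathcal P}(\cond\psi)-c\ell|\le\epsilon\ell$ outside a negligible set.

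By the first conclusion, only $O(x\ell/L)$ characters are ramified at two primes of one block. Each remaining character lies in a unique grid whose sets $P_i$ are entire blocks. The second conclusion gives (G1) outside a negligible set. The conductors in these grids are then at most $2x$, so the total size is $O(x)$.

The group $\sha^1_S$ is contained in the fixed finite group $H^1(G_{S_E},E[p])$. By \eqref{eq:onto}, each non-zero class of the latter is locally non-trivial at a Chebotarev set of primes of positive density that split in $\QQ(E[p],\mu_{p^2})$. Such primes lie in no block. Hence (G4) holds outside a negligible set.

Put $n_0=\dim H^1(G_S,E[p])$. Since $\frac8{15}\cdot\frac{49}{50}>\frac12$, Remark~\ref{rk:density} and \eqref{eq:h1} allow us to assume also that
\begin{equation}\label{eq:majority}
ds-n_0\gg\ell .
\end{equation}

\emph{Step 2: exceptional classes.} For $0\ne c\in H^1(\QQ,E[p])$, let $m(c)$ be the product of the primes outside $S_E$ at which $c$ ramifies. Call $c$ \emph{exceptional} if $m(c)\le2x$ and, in some high block, the proportion of primes at which $c$ is locally trivial exceeds $p^{-d}+1/L$.

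By \eqref{eq:onto}, $c$ is locally trivial at a proportion $p^{-d}$ of all special primes. Fix $C_1$ and suppose that $m(c)\le L^{C_1}$. The field cut out by $c$ over $\QQ(E[p],\mu_{p^2})$ has bounded degree and discriminant $L^{O(1)}$. We apply the effective Chebotarev theorem \cite{LO}, bounding a possible exceptional zero by \cite{Sta} and Siegel's theorem. Since $\log Y\ge L^{1/50}$, it follows that $c$ is not exceptional for large $x$.

For larger $m(c)$, let $K_0=\QQ(E[p])^{\langle g\rangle}$. For $0\ne u\in U$, the function $\chi_{c,u}=\be(\langle u,c(\cdot)\rangle)$ is a character of $G_{K_0}$. By irreducibility, it ramifies above $r\notin S_E$ exactly when $r\mid m(c)$. The choice of $G_r$ gives a prime $\mathfrak r$ of $K_0$ of degree one above each special $r$. If $r\nmid m(c)$, then $c$ is trivial at $r$ if and only if $\chi_{c,u}(\mathfrak r)=1$ for all $u$. So for exceptional $c$ there are $u\neq0$ and a high block $P$ with
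\[
\Big|\sum_{r\in P}\chi_{c,u}(\mathfrak r)\Big|\gg|P|/L .
\]
For each block, apply Lemma~\ref{lem:sieve} with one such character for each value $m(c)\le y$, and with $h\ll1+L^{-1/50}\log y$. There are thus at most $L^{O(h)}\le L^{O(1)}y^{1/3}$ such values. If $C_1$ is large enough, the sum of $f(m)/m$ over the values $m=m(c)$ with $c$ exceptional is therefore $O(1/L)$. So the characters whose conductor is divisible by one of these values form a negligible set.

\emph{Step 3: property \textup{(D)}.} In a grid of Step~1, fix two coordinates $r_i,r_{i'}$ with $i,i'\le s$. By Step~2, we may assume that $H^1(G_{S\cup\{r_i,r_{i'}\}},E[p])$ contains no exceptional class. This group has at most $p^{n_0+2d}$ elements. A non-zero one is trivial at the other $s-2$ special coordinates with probability at most $(p^{-d}+1/L)^{s-2}$. So (D) fails on a further proportion $O(s^2p^{n_0-ds})$ of the grid, which is acceptable by \eqref{eq:majority}.

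Finally, split each block $P_i$ according to $(\psi_r|_{G_v})_{v\in S}$. There are at most $p^{|S|}=L^{O(1)}$ parts. Discard those of relative size less than $p^{-|S|}/L$. This removes a proportion $O(\ell/L)$ of the grid, and the smaller grids that remain satisfy (G2) and (G3).
\end{proof}

\section{A presentation of the fine Selmer groups over a grid}\label{sec:pres}

In this section and the next two, we work with a grid satisfying (G1)--(G4). Put $P=P_1\cup\dots\cup P_s$ and $\Sigma=S\cup P_1\cup\dots\cup P_{s'}$. Define
\[
\cA=R[t_r:r\in\Sigma\setminus S]/(t_r^p-1),\qquad\Psi=\prod_rt_r^{\ind_r}:G_\Sigma\to\cA^\times .
\]
The ring $\cA$ is complete and local, with residue field $\Fp$. Let $\kappa:G_\Sigma\to R^\times$ be the inverse of the tautological character of $\Gamma$, and let $\TT=T_pE\otimes\cA(\psi_0\kappa\Psi)$.

\emph{Specialization at $\br$} is the map $\cA\to R$ sending $t_{r_i}-1$ to $\varpi_i:=\zeta^{a_i}-1$, and every other $t_r-1$ to $0$. Let $R^\vee$ be the Pontryagin dual of $R$. After specialization, Shapiro's lemma identifies the global and local cohomology of $\TT\otimes R^\vee$ with that of $W_{\psi_\br}$ over $\Qcyc$.

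We use a standard fact (see \cite[Chapter~4]{Nek} or \cite[Proposition~1.6.5]{FK}). For $\mathcal G=G_\Sigma$ or $G_v$, there is a bounded complex of finite free $\cA$-modules whose tensor product with any finitely generated or discrete $\cA$-module $\mathcal N$ computes $H^*(\mathcal G,\TT\otimes\mathcal N)$, functorially in $\mathcal N$. Localization is induced by maps of complexes. The complexes can be chosen minimal, that is, with differentials vanishing over the residue field.

For $G_\Sigma$, a minimal complex has the form $C=[C^1\xrightarrow{\partial}C^2]$. For $v\in S$, choose a minimal complex $C_v$ defined over the subring $R[\Psi(G_v)]$. By (G3), its specialization does not depend on $\br$. Let $\loc:C\to\bigoplus_{v\in S}C_v$ be the localization map. At silent primes the local complex is acyclic.

For $r\in P$, we use instead the complex given by the relation $\sigma_r\tau_r\sigma_r^{-1}=\tau_r^r$:
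\[
\TT\xrightarrow{(t_r-1,\ \sigma_r-1)}\TT^2\xrightarrow{(\Theta_r,\ 1-t_r)}\TT,\qquad\Theta_r=\sigma_r-(1+t_r+\dots+t_r^{r-1}).
\]
A cocycle $c$ corresponds to $(c(\tau_r),c(\sigma_r))$. The reduction of $\Theta_r$ is $g-1$. There are surjections $\pi_r,\pi'_r:\TT\to\cA^d$ and a matrix $\Delta_r$, all defined over $R[\Psi(G_r)]$, such that:
\begin{itemize}
\item $\pi'_r\Theta_r=\Delta_r\pi_r$;
\item the reduction of $\pi_r$ restricts to the coordinate map on $U$;
\item the reduction of $\pi'_r$ is $(\langle u_l,\cdot\rangle)_{l\le d}$.
\end{itemize}
This is clear if $d=2$. If $d=1$, take a basis $f_1,f_2$ of $T_pE$ with $f_1$ lifting $u_1$. Let $\pi_r$ be the first coordinate, and let $\pi'_r$ kill $\Theta_rf_2$. Then $\Delta_r$ is a unit times $\det\Theta_r$. Since $r\not\equiv1\pmod{p^2}$, we have $\kappa(\sigma_r)=(1+X)^b$ with $b\in\Zp^\times$. So in both cases every specialization satisfies
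\begin{equation}\label{eq:Delta}
\Delta_r\equiv X^{2/d}\cdot(\text{an invertible matrix})\pmod\varpi .
\end{equation}
Compose the two components of the localization $C^1\to\TT^2$ with $\pi_r$ and $\pi'_r$ respectively, and compose $C^2\to\TT$ with $\pi'_r$. We obtain maps $\ram_r,\fr_r:C^1\to\cA^d$ and $\ob_r:C^2\to\cA^d$ with
\begin{equation}\label{eq:rel}
\ob_r\circ\,\partial=\Delta_r\ram_r-(t_r-1)\fr_r .
\end{equation}

\begin{lemma}\label{lem:split}
The map $(\loc,(\ob_r)_{r\in P})$ on $C^2$ is split injective. The map $(\ram_r)_{r\in P}$ on $C^1$ is surjective.
\end{lemma}

\begin{proof}
Both claims can be checked over $\Fp$. By (G4), $\sha^1_\Sigma=0$, so $\sha^2_\Sigma=0$. This is the first claim. The kernel of the second map is $H^1(G_S,E[p])$, which has codimension $d|P|$ by \eqref{eq:h1}.
\end{proof}

Let $C_0=\bigcap_r\ker\ram_r$, which is free of rank $n_0$. Choose $\iota_r:\cA^d\to C^1$ for $r\in P$ such that $\ram_r\iota_r=1$ and $\ram_{r'}\iota_r=0$ for $r'\ne r$. Fix bases of $C_0$ and of the $C^1_v$. None of these choices depends on $\br$. Put $n=n_0+ds$ and $n'=\sum_{v\in S}h^1_v+ds$. Both are $O(\ell)$.

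\begin{defn}\hfill
\begin{itemize}
\item $N=N(\br)$ is the $n'\times n$ matrix over $R$ obtained by specializing
\[
\begin{pmatrix}
\loc|_{C_0}&\big(\varpi_{i'}\loc\iota_{r_{i'}}\big)_{i'\le s}\\[3pt]
\big(\varpi_i\fr_{r_i}|_{C_0}\big)_{i\le s}&\big(\varpi_i\varpi_{i'}\fr_{r_i}\iota_{r_{i'}}\big)_{i,i'\le s}-\diag(\varpi_i\Delta_{r_i})
\end{pmatrix}
\]
at $\br$. The \emph{corner} of an $n'\times n$ matrix is its lower right $ds\times ds$ submatrix.
\item $D=\diag(1_{n_0},\varpi_11_d,\dots,\varpi_s1_d)$.
\item For $v\in S$, the rows of $F_v$ form a basis of the module of linear forms on $C^1_v\otimes R$ that vanish on coboundaries. We put $F=\diag((F_v)_{v\in S},1_{ds})$.
\item $A=FND^{-1}$, which has entries in $R$.
\end{itemize}
\end{defn}

The module of linear forms is the kernel of a map between free $R$-modules, so it is free. Its rank is $h^1_v-h^0_v$, because $H^0(G_v,\TT\otimes R)=0$. By the local Euler characteristic formula and \eqref{eq:h1}, these ranks add up to $n_0+1$. So $A$ has size $(n+1)\times n$. The matrices $F$ and $D$ are independent of $\br$.

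\begin{proposition}\label{prop:pres}
Let $\psi=\psi_\br$.
\begin{itemize}
\item[(a)] $\Sel_0(E,\psi)$ is isomorphic to the kernel of $A$ on $(R^\vee)^n$. Its dual is therefore the quotient of $R^n$ by the rows of $A$.
\item[(b)] The ideal of maximal minors of $F$ contains $\varpi^\nu$ for some $\nu\ll\ell$.
\item[(c)] We have
\[
ds-1\le\dim\Sel_0(E,\psi)[\varpi]\ll1+\sum_{r\mid\cond\psi}p^{\ord_p(r-1)} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) The fine Selmer group consists of the cocycles $w\in C^1\otimes R^\vee$ that are locally trivial at each prime of $\Sigma$. As $R^\vee$ is injective, the local coboundaries at $v\in S$ form the kernel of $F_v$. Silent primes impose no condition. Neither do $r_1,\dots,r_s$, since the local $H^1$ vanishes there. Indeed, $t_{r_i}-1$ is surjective on $\TT\otimes R^\vee$, and $\sigma_{r_i}-1$ is surjective on its kernel. At the other $r\in P$ we have $t_r=1$, and a cocycle is locally trivial if and only if $\ram_rw=0$.

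So we may restrict to $w$ in the span of $C_0$ and the images of $\iota_{r_1},\dots,\iota_{r_s}$. For such $w$, the first $n_0+1$ rows of $A$ say that $\loc w$ is a coboundary, which implies $\loc\partial w=0$. By \eqref{eq:rel}, the other rows say that $\ob_{r_i}\partial w=0$. The remaining $\ob_r\partial w$ vanish automatically. By Lemma~\ref{lem:split}, these conditions force $\partial w=0$.

(b) The quotient of the dual of $C^1_v\otimes R$ by the rows of $F_v$ is torsion-free. So $F_v$ has full rank modulo every prime of height one, and its ideal of maximal minors contains a power of $\varpi$. For $v\in S_E$ this power is bounded, since there are finitely many possibilities for $\psi|_{G_v}$. For $v\in S\setminus S_E$, the character $\psi$ is ramified at $v$, so $H^2(G_v,\TT\otimes R)$ is killed by $\varpi$. Its Fitting ideal therefore contains $\varpi^2$. The differential $C^1_v\otimes R\to C^2_v\otimes R$ is a square matrix times $F_v$, so the minors of $F_v$ generate an ideal containing $\varpi^2$.

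(c) The last $ds$ rows of $A$ vanish modulo $(\varpi,X)$, which gives the lower bound. For the upper bound, $H^1(\Qcyc,W_\psi)[\varpi]=H^1(\Qcyc,E[p])$. The kernel of
\[
H^1(\QQ_{\cyc,w},E[p])\to H^1(\QQ_{\cyc,w},W_\psi)
\]
has dimension at most $2$, and it is zero unless $w$ lies above $S_E$ or divides $\cond\psi$. There are $p^{\ord_p(r-1)-1}$ places above a prime $r\equiv1\pmod p$. Finally, the classes of $H^1(\Qcyc,E[p])$ that are trivial everywhere inject into $\Sel_0(E/\Qcyc)[p]$, which is finite by (A).
\end{proof}

\begin{remark}\label{rk:necessary}
The comparison in (c) is symmetric in $W_\psi$ and $\Ep$. So the finiteness of $\Sel_0(E,\psi)$ for a single $\psi$ implies (A).
\end{remark}

Fix a small constant $\eta>0$, and put
\[
k=\lfloor\eta\ell\rfloor,\qquad\lambda=\lfloor L^{\eta/10}\rfloor,\qquad M=\lambda k .
\]

\begin{defn}\hfill
\begin{itemize}
\item $\cZ$ is the $\cO$-module of $n'\times n$ matrices over $\cO[X]$ with entries of degree less than $M$. We write $N^\circ\in\cZ$ for the truncation of $N$ modulo $X^M$.
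\item $\cZ'\subset\cZ$ consists of the matrices whose corner vanishes modulo $(\varpi,X)$.
\item $\cS$ is the affine space of symmetric $ds\times ds$ matrices whose diagonal $d\times d$ blocks vanish. We place such matrices in the corner, with zeros elsewhere.
\item $\Omega\supset\cO$ is a complete algebraically closed non-archimedean field whose residue field $\Bbbk$ has infinite transcendence degree over $\Fp$. Vectors carry the maximum norm, bars denote reduction, and valuations are normalized by $\ord\varpi=1$.
\end{itemize}
\end{defn}

The next lemma is the reason for the powers of $\varpi$ in the definition of $N$.

\begin{lemma}\label{lem:spread}
Suppose that $\psi_\br$ satisfies \textup{(D)}. Let $\alpha\in\Omega$ with $|\alpha|<1$, and let $v$, $w$ be a row and a column vector of norm one. Suppose that $vN^\circ(\alpha)$ and the last $ds$ entries of $N^\circ(\alpha)w$ are divisible by $\varpi^3$. Then $\bar v$ and $\bar w$ are supported on the last $ds$ coordinates, and $\bar vy\bar w\ne0$ for some $y\in\cS(\Bbbk)$.
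\end{lemma}

\begin{proof}
Write $v=(v_0,v_1,\dots,v_s)$ and $w=(w_0,w_1,\dots,w_s)$ according to the blocks of $N$. The vector $\bar v$ kills the reduction of $N^\circ(\alpha)D^{-1}$. The last $ds$ rows of this reduction are zero, and the others represent
\[
H^1(G_{S\cup\{r_1,\dots,r_s\}},E[p])\to\bigoplus_{v'\in S}H^1(G_{v'},E[p]).
\]
This map is surjective by (D) and Poitou--Tate duality. Hence $\bar v_0=0$.

The hypothesis on $w$ reads
\begin{equation}\label{eq:rows}
B_{i0}w_0+\sum_{i'=1}^sB_{ii'}\varpi_{i'}w_{i'}\equiv\Delta_iw_i\pmod{\varpi^2}\qquad(1\le i\le s).
\end{equation}
Here $B_{i0}$, $B_{ii'}$ and $\Delta_i$ come from $\fr_{r_i}|_{C_0}$, $\fr_{r_i}\iota_{r_{i'}}$ and $\Delta_{r_i}$ by specialization, truncation and evaluation at $\alpha$. Let $I\subset\{1,\dots,s\}$ have at most two elements. Property (D) says that the matrix $(B_{ii'})$ with rows $i\notin I$ and columns $i'\in I\cup\{0\}$ has injective reduction. It therefore preserves norms. Reducing \eqref{eq:rows} and taking $I=\emptyset$ gives $\bar w_0=0$.

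Now let $I=\{i\ge1:\bar w_i\ne0\}$, which is non-empty. We claim that $|I|\ge3$. Suppose not, and put $\varrho=\max(|\varpi|,|\alpha|^{2/d})$. For $i\notin I$, \eqref{eq:Delta} and \eqref{eq:rows} give
\[
\Big|B_{i0}w_0+\sum_{i'\in I}B_{ii'}\varpi_{i'}w_{i'}\Big|<\varrho .
\]
Since norms are preserved, $|w_0|<\varrho$ and $|\varpi|<\varrho$. For $i\in I$, the left-hand side of \eqref{eq:rows} then has norm less than $\varrho$. The right-hand side has norm $\varrho$ by \eqref{eq:Delta}. This contradiction proves the claim.

Suppose finally that $\bar vy\bar w=0$ for all $y\in\cS(\Bbbk)$. Then $\bar v_i\otimes\bar w_{i'}+\bar w_i\otimes\bar v_{i'}=0$ for all distinct $i,i'\ge1$. This gives $\bar v_i=0$ for $i\notin I$. For $i\in I$ it gives $\bar v_i=c_i\bar w_i$, with $c_i+c_{i'}=0$ for distinct $i,i'\in I$. As $|I|\ge3$ and $p$ is odd, all $c_i$ vanish. So $\bar v=0$, a contradiction.
\end{proof}

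\section{Equidistribution of the presentation matrices}\label{sec:equi}

We choose $\br$ uniformly at random in the grid.

\begin{proposition}\label{prop:equi}
Suppose that $\eta$ is small enough, and let $J$ be odd with $3\le J\le k$. The law of $N^\circ$ in $\cZ/\varpi^J\cZ'$ is within $O(\exp(-L^{1/300}))$ in total variation of a law invariant under translation by $\varpi^J\cS(\cO)$.
\end{proposition}

\begin{proof}
The group $\cZ/\varpi^J\cZ'$ has order $\exp(O(\ell^4\lambda))$. By Fourier inversion, it suffices to prove that
\begin{equation}\label{eq:goal}
|\EE\,\xi(N^\circ)|\le\exp(-L^{1/200})
\end{equation}
for every character $\xi$ of this group that is non-trivial on $\varpi^J\cS(\cO)$.

After relabelling, $\xi$ is non-trivial on the part of $\varpi^J\cS(\cO)$ supported in the blocks $(1,2)$ and $(2,1)$, and $Y_1>Y_2$. Put $j=J-2$. By (G1), $j\le s'-s$ for small $\eta$. We average over the $J$ coordinates
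\[
r=r_1,\qquad r'=r_2,\qquad\bq=(q_1,\dots,q_j)=(r_{s+1},\dots,r_{s+j}),
\]
and keep the others fixed.

\emph{Step 1: isolating the top coefficient.} Write each element of $\cA$ as a polynomial over $R$ in the elements $t_\rho-1$, of degree less than $p$ in each. Let $b_{r,r'}(\bq)\in M_d(\Fp)$ be the reduction of the coefficient of $\prod_u(t_{q_u}-1)$ in $\fr_r\iota_{r'}$. Define $b_{r',r}(\bq)$ in the same way.

Set aside the terms $\varpi_1\Delta_r$ and $\varpi_2\Delta_{r'}$. The expansion writes the rest of $N^\circ$ as a sum of terms, each divisible by the product of the $\varpi_i$ over the coordinates on which it depends. Consider a term depending on all $J$ variables. Outside the corner, it lies in $\varpi^J\cZ'$. In a block $(i,i')$ of the corner with $\{i,i'\}\ne\{1,2\}$, it is divisible by $\varpi^{J+1}$, so it lies in $\varpi^J\cZ'$ too. The same holds for terms involving a square of some $t_\rho-1$, or an additional factor $t_\rho-1$. So the terms depending on all variables contribute the factor $\be(\phi(r,r',\bq))$ to $\xi(N^\circ)$, where
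\[
\phi(r,r',\bq)=\tr\big(\Xi_1^{\mathsf T}b_{r,r'}(\bq)\big)+\tr\big(\Xi_2^{\mathsf T}b_{r',r}(\bq)\big).
\]
Here $\Xi_1,\Xi_2\in M_d(\Fp)$ are fixed, and $\Xi:=\Xi_1+\Xi_2^{\mathsf T}\ne0$.

Split the average into $p^{2j}$ parts according to the values $\ind_{q_u}(\sigma_r)$ and $\ind_{q_u}(\sigma_{r'})$. On each part, the two terms that we set aside depend only on $(r,r')$. So each part has the form
\[
\EE\ \alpha(r,\bq)\,\beta(r',\bq)\,\be(\phi(r,r',\bq))\prod_{u=1}^jf_u(r,r',\bq).
\]
All factors are bounded by $1$, the function $f_u$ does not depend on $q_u$, and $\alpha,\beta$ include the indicators of the prescribed values. Apply the Cauchy--Schwarz inequality once for each $q_u$, as in the theory of box norms \cite{Gow}. The $2^j$-th power of the absolute value of the part is at most
\begin{equation}\label{eq:box}
\EE_{\bq^0,\bq^1}\Big|\EE_{r,r'}\,\alpha'(r)\beta'(r')\,\be\Big(\sum_{\omega\in\{0,1\}^j}(-1)^{|\omega|}\phi(r,r',\bq^\omega)\Big)\Big| ,
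\end{equation}
where $\bq^\omega=(q_u^{\omega_u})_u$. Put $\varphi_u=\ind_{q_u^0}-\ind_{q_u^1}$. The weights $\alpha',\beta'$ depend on $\bq^0,\bq^1$ and are bounded by $1$. They are supported on primes at which all the $\varphi_u$ are locally trivial.

By (G2), the pairs with $q_u^0=q_u^1$ for some $u$ contribute at most $\exp(-L^{1/100}/2)$. Fix any other pair $\bq^0,\bq^1$.

\emph{Step 2: reciprocity.} Let $\cE=\Fp[\epsilon_1,\dots,\epsilon_j]/(\epsilon_1^2,\dots,\epsilon_j^2)$, and write $[\,\cdot\,]$ for the coefficient of $\epsilon_1\cdots\epsilon_j$. Define $\theta_\pm:\cA\to\cE$ by killing $\varpi$ and $X$, by setting
\[
\theta_\pm(t_{q_u^0})=1\pm\epsilon_u,\qquad\theta_\pm(t_{q_u^1})=1\mp\epsilon_u,
\]
and by sending the other $t_\rho$ to $1$. The characters $\theta_\pm\Psi=\prod_u(1\pm\varphi_u\epsilon_u)$ are inverse to each other. Since $j$ is odd, $[\theta_-(a)]=-[\theta_+(a)]$ for $a\in\cA$. We also have
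\[
\sum_\omega(-1)^{|\omega|}b_{r,r'}(\bq^\omega)=[\theta_+(\fr_r\iota_{r'})]=:\beta_{r,r'},
\]
and likewise with $r$ and $r'$ exchanged.

Partition the supports of $\alpha'$ and $\beta'$ according to $\theta_+(\loc\iota_r)$ and $\theta_+(\loc\iota_{r'})$. There are $\exp(O(2^j\ell))$ pairs of classes. Fix one pair, and choose base points $\tilde r$ and $\tilde r'$ in the two classes.

For $a\in\Fp^d$, consider $(\iota_r-\iota_{\tilde r})a\in C^1\otimes_{\theta_\pm}\cE$. It is killed by $\loc$. Moreover $\theta_\pm(\Delta_r)=\theta_\pm(\Delta_{\tilde r})=0$, because $\theta_\pm\Psi$ is trivial on $G_r$ and $G_{\tilde r}$. By \eqref{eq:rel} and Lemma~\ref{lem:split}, it is a cocycle. It thus defines a class in $H^1(G_\Sigma,E[p]\otimes\cE(\theta_\pm\Psi))$. This class is locally trivial at $S$ and at the silent primes, and unramified outside $\{r,\tilde r\}$. Its values on $\tau_r$ and $\tau_{\tilde r}$ are $\sum a_lu_l$ and $-\sum a_lu_l$. The same holds for $(\iota_{r'}-\iota_{\tilde r'})a'$.

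Take the cup product of the first class for $\theta_-$ with the second for $\theta_+$. Its local invariants vanish outside $\{r,\tilde r,r',\tilde r'\}$. At a prime $\rho$ in this set, the pairing of a class $c$ with an unramified class $c'$ is $\langle c(\tau_\rho),c'(\sigma_\rho)\rangle$, up to a universal sign. The order of $c$ and $c'$ does not matter, since the Weil pairing is alternating and the cup product on $H^1$ is therefore symmetric. The invariants sum to zero, so
\[
a^{\mathsf T}\theta_+\big((\fr_r-\fr_{\tilde r})(\iota_{r'}-\iota_{\tilde r'})\big)a'+a'^{\mathsf T}\theta_-\big((\fr_{r'}-\fr_{\tilde r'})(\iota_r-\iota_{\tilde r})\big)a=0 .
\]
Taking top coefficients shows that $\beta_{r',r}-\beta_{r,r'}^{\mathsf T}$ is a function of $r$ plus a function of $r'$. After changing the weights, the exponential in \eqref{eq:box} becomes
\begin{equation}\label{eq:phase}
\be\big(\tr(\Xi^{\mathsf T}(\beta_{r,r'}-\beta_{r,\tilde r'}))\big).
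\end{equation}

\emph{Step 3: cancellation.} Let $K$ be the fixed field of the elements of $G_\QQ$ that act on $E[p]$ through $\langle g\rangle$ and are killed by every $\varphi_u$. It has degree at most $p^{j+4}$ and root discriminant $O(Y_1^{2j})$. Since $G_r\subset G_K$, each $r$ determines a prime $\mathfrak r$ of $K$ of degree one.

Let $c_{r',l'}$ be a Galois cocycle representing the $l'$-th column of $\iota_{r'}-\iota_{\tilde r'}$ under $\theta_+$. The formula
\[
\chi_{r'}(\sigma)=\be\Big(\sum_{l,l'}\Xi_{ll'}\big[\langle u_l,c_{r',l'}(\sigma)\rangle\big]\Big)
\]
defines a character of $G_K$ of conductor dividing $r'\tilde r'$, and \eqref{eq:phase} equals $\chi_{r'}(\mathfrak r)$. If $r'\ne\tilde r'$ and $\sigma\in G_\QQ$, then
\[
\chi_{r'}(\sigma\tau_{r'}\sigma^{-1})=\be\Big(\prod_u\varphi_u(\sigma)\sum_{l,l'}\Xi_{ll'}\langle u_l,\sigma u_{l'}\rangle\Big).
\]
By absolute irreducibility, $G$ spans $\mathrm{End}(E[p])$, so the inner sum is non-zero for some $\sigma$. Multiplying $\sigma$ by powers of the $\tau_{q_u^0}$, we can make every $\varphi_u(\sigma)$ non-zero as well. So $\chi_{r'}$ is ramified above $r'$, and the characters $\chi_{r'}$ are pairwise distinct.

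Apply Lemma~\ref{lem:sieve} with $Y=Y_1$. We may take $\log Q\ll jp^j\log Y_1$, and so $h\le L^{O(\eta)}$. By H\"older's inequality and (G2), our pair of classes contributes at most $L^{O(1)}|P_2|^{-1/(2h)}$ to the inner average in \eqref{eq:box}. Summing over the pairs of classes bounds that average by $\exp(L^{O(\eta)}-L^{1/50-O(\eta)})$. For small $\eta$, \eqref{eq:box} is therefore at most $\exp(-L^{1/100}/3)$. Taking the $2^j$-th root and multiplying by $p^{2j}$ gives \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:proofA}

\begin{defn}
A point $\br$ is \emph{admissible} if $\psi_\br$ satisfies \textup{(D)} and $\dim\Sel_0(E,\psi_\br)[\varpi]\le\lambda$. A \emph{cell} is a set of the form $N^\circ(\br)+\varpi^3\cZ$ with $\br$ admissible.
\end{defn}

The conclusion of Lemma~\ref{lem:spread} depends only on $N^\circ$ modulo $\varpi^3$, so it holds for every matrix in a cell. Call $z\in\cZ\otimes\cO_\Omega$ \emph{generic} if the corner of $z(0)$ reduces to a point of $\cS(\Bbbk)$ whose coordinates are algebraically independent over $\Fp$. The other coefficients of $z$ are arbitrary.

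\begin{lemma}\label{lem:generic}
Let $N'$ lie in a cell, let $J\ge3$, and let $z$ be generic. For every $\alpha\in\Omega$ with $|\alpha|<1$, the value of $F(N'+\varpi^Jz)$ at $\alpha$ has a maximal minor of valuation at most $nJ+\nu$.
\end{lemma}

\begin{proof}
Let $\cO_0$ be the valuation ring of the completion of $\Qp(\zeta,\alpha)$. Its residue field $\Bbbk_0$ has transcendence degree at most one over $\Fp$. By Proposition~\ref{prop:pres}(b), we can write $F(\alpha)=F'F_0$ over $\cO_0$, where $\ord\det F'\le\nu$ and $F_0$ is surjective. We keep the block shape of $F$, including the block $1_{ds}$.

Put $F_0N'(\alpha)$ in Smith normal form over $\cO_0$. Suppose that exactly the last $c$ elementary divisors are divisible by $\varpi^J$. Write $F_0(N'(\alpha)+\varpi^Jz(\alpha))$ in the same bases. Divide its first $n-c$ rows by the corresponding elementary divisors, and its last $c+1$ rows by $\varpi^J$. The result is integral, with reduction
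\[
\begin{pmatrix}1_{n-c}&0\\ *&\beta+\overline{z(0)}\,|_{V\times W}\end{pmatrix}.
\]
Here $W$ is spanned by the reductions of the last $c$ basis vectors. The space $V$ is spanned by the reductions of the last $c+1$ coordinate forms composed with $F_0$. The bilinear form $\beta$ and the spaces $V,W$ are defined over $\Bbbk_0$. It suffices to show that the lower right block has rank $c$, and we may assume $c\ge1$.

Non-zero vectors of $V$ and $W$ over $\Bbbk$ lift to vectors satisfying the hypotheses of Lemma~\ref{lem:spread}. So $\overline{z(0)}\,|_{V\times W}$ depends only on the corner of $\overline{z(0)}$. Moreover, for each non-zero $w\in W$, the linear map
\[
\cS\to V^*,\qquad y\mapsto(v\mapsto vyw)
\]
is surjective. The condition that $w$ lie in the kernel of $\beta+y|_{V\times W}$ thus has codimension $c+1$ in $\cS$. Letting $w$ vary in $\mathbb P(W)$, we find that the locus of rank less than $c$ has codimension at least $(c+1)-(c-1)=2$.

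This locus is closed and defined over $\Bbbk_0$. The corner of $\overline{z(0)}$ has transcendence degree at least $\dim\cS-1$ over $\Bbbk_0$, so it lies outside the locus.
\end{proof}

We next attach a resultant to each cell.

\begin{lemma}\label{lem:resultant}
Let $N_1=N^\circ(\br)$ with $\br$ admissible. There is a function $\cR$ on $N_1+\varpi^2\cZ\otimes\cO_\Omega$ with the following properties.
\begin{itemize}
\item[(a)] $\cR(N_1+\varpi^2z)$ is a restricted power series over $\cO$ in the coordinates of $z$.
\item[(b)] $\cR(N')=0$ if and only if $F(\alpha)N'(\alpha)$ has rank less than $n$ for some $|\alpha|<1$.
\item[(c)] $\ord\cR(N_1+\varpi^3z)\le\lambda(3n+\nu)$ for generic $z$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:pres}(a), some maximal minor of $A(\br)$ has $X$-adic order $\lambda_1\le\lambda$ modulo $\varpi$. Since $M>\lambda$, the same is true of $FN_1D^{-1}$.

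Let $\cB$ be $\cO\langle z\rangle$ or $\cO_\Omega$, and let $N'=N_1+\varpi^2z$. The matrix $A'=FN'D^{-1}$ has entries in $\cB[[X]]$ and is congruent to $FN_1D^{-1}$ modulo $\varpi$. Let $\cL$ be the quotient of $\cB[[X]]^n$ by the $n$ rows of $A'$ belonging to the chosen minor. Let $b\in\cL$ be the image of the remaining row.

After fixed changes of basis over $R$, the square submatrix is congruent to $\diag(X^{m_i})$ modulo $\varpi$, where $\sum m_i=\lambda_1$. By successive approximation, each element of $\cL$ has a unique representative whose $i$-th entry is a polynomial of degree less than $m_i$. So $\cL$ is free of rank $\lambda_1$ over $\cB$, with a basis compatible with specialization. Define
\[
\cR(N')=\det(b,Xb,\dots,X^{\lambda_1-1}b).
\]
Taking $\cB=\cO\langle z\rangle$ gives (a).

Now take $\cB=\cO_\Omega$. The characteristic polynomial of $X$ on $\cL$ is congruent to $X^{\lambda_1}$ modulo $\varpi$. Hence its roots lie in the open unit disc, and $b,\dots,X^{\lambda_1-1}b$ span $\cB[[X]]b$. The determinant vanishes exactly when $(\cL/\cB[[X]]b)\otimes\Omega\ne0$. This happens exactly when $A'(\alpha)$ has rank less than $n$ for some $|\alpha|<1$, which proves (b).

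For (c), apply Lemma~\ref{lem:generic}. As $\Bbbk$ is infinite, some $\cO_\Omega$-linear combination $H$ of the maximal minors of $A'$ satisfies $\ord H(\alpha)\le3n+\nu$ at all $\lambda_1$ eigenvalues $\alpha$ of $X$. Since $H\cL\subset\cB[[X]]b$, the element $\cR(N')$ divides $\det(H\mid\cL)=\prod_\alpha H(\alpha)$.
\end{proof}

\begin{proposition}\label{prop:main}
The admissible points $\br$ for which $\Sel_0(E,\psi_\br)$ is infinite form a proportion $O(L^{-\eta/3})$ of the grid.
\end{proposition}

\begin{proof}
Fix a function $\cR$ for each cell. Suppose that $N^\circ=N^\circ(\br)$ lies in a cell. For $J\ge2$, let $w_J$ be the least valuation of a coefficient of the power series $\cR(N^\circ+\varpi^Jz)$. Let $\fd_J$ be the total degree of the non-zero polynomial
\[
\varpi^{-w_J}\cR(N^\circ+\varpi^Jz)\bmod\varpi .
\]
If $N^\circ$ lies in no cell, put $\fd_J=0$. For $J\ge3$, the number $\fd_J$ depends only on $N^\circ$ modulo $\varpi^J$.

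Let $c_m$ be the least valuation of a coefficient of degree $m$ in the Taylor expansion of $\cR$ at $N^\circ$. Then $w_J=\min_m(c_m+mJ)$, and $\fd_J$ is the largest $m$ attaining this minimum. The smallest such $m$ is the multiplicity of the above polynomial at $z=0$, and $\fd_{J+1}$ is at most this multiplicity. In particular $\fd_{J+1}\le\fd_J$. We also have $0\le w_2\le w_3-\fd_3$. By Lemma~\ref{lem:resultant}(c),
\begin{equation}\label{eq:start}
\fd_3\le w_3\le\lambda(3n+\nu)\ll\ell L^{\eta/10}.
\end{equation}

Let $J$ be odd with $3\le J<k$. Condition on the class of $N^\circ$ modulo $\varpi^J(\cS(\cO)+\cZ')$. Suppose that this class lies in a cell, and choose a representative $N'$. Let $f$ be the reduction of $\varpi^{-w_J}\cR(N'+\varpi^Jz)$. Consider its restriction $f(y,z')$ to $\cS\oplus(\cZ'/\varpi\cZ)$.

Every zero of $f$ over $\Bbbk$ lifts to a zero of $\cR$. To see this, restrict to a line through the zero on which $f$ is not identically zero, and use Weierstrass preparation. So if $y$ has algebraically independent coordinates, Lemmas~\ref{lem:generic} and~\ref{lem:resultant}(b) show that $f(y,\cdot)$ has no zero over $\Bbbk$. It is then a non-zero constant. Therefore $f(y,z')=f_0(y)$ for a non-zero polynomial $f_0$ of degree at most $\fd_J$.

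Write $N^\circ=N'+\varpi^Jz$ with $\bar z=(y,z')$. Then $\fd_{J+1}$ is at most the multiplicity of $f$ at $\bar z$, which is at most the multiplicity of $f_0$ at $y$. The average multiplicity of a non-zero polynomial over the $\Fp$-points of an affine space is at most its degree divided by $p$ (see \cite{Oes,DKSS}). By Proposition~\ref{prop:equi} and \eqref{eq:start},
\[
\EE\,\fd_{J+1}\le\frac1p\,\EE\,\fd_J+O\big(L\exp(-L^{1/300})\big).
\]
Iterating over the odd values of $J$ gives $\EE\,\fd_k\ll\ell L^{\eta/10}p^{-k/2}\ll L^{-\eta/3}$.

It remains to show that $\fd_k\ge1$ if $\br$ is admissible and $\Sel_0(E,\psi_\br)$ is infinite. The dual of this group is finitely generated over $\cO$ and of positive rank. So $A(\alpha)$ has rank less than $n$ for some $|\alpha|<1$. This $\alpha$ is a root of a distinguished polynomial of degree at most $\lambda$, whence $|\alpha|^M\le|\varpi|^k$. Thus $N(\alpha)=N^\circ(\alpha)+\varpi^kz$ for a constant matrix $z$ over $\cO_\Omega$. By Lemma~\ref{lem:resultant}(b), $\cR(N^\circ+\varpi^kz)=0$, and so $\fd_k\ge1$.
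\end{proof}

We can now complete the proof of Theorem~\ref{thmA}.

\begin{theorem}\label{thm:main}
For almost all $\psi$, the group $\Sel_0(E,\psi)$ is finite and
\[
\dim\Sel_0(E,\psi)[\varpi]\gg\log\log\cond(\psi).
\]
\end{theorem}

\begin{proof}
By the Brun--Titchmarsh inequality, the sum of $1/r$ over the primes $r\le2x$ with $r\equiv1\pmod{p^e}$ is $O(\ell/p^e)$. So outside a negligible set, $p^{\ord_p(r-1)}\le L^{\eta/20}$ for all $r\mid\cond\psi$. By Propositions~\ref{prop:grids} and~\ref{prop:pres}(c), all characters of conductor at most $x$ outside a negligible set come from admissible points of our grids. The grids have total size $O(x)$, so Proposition~\ref{prop:main} gives the finiteness. The lower bound follows from Proposition~\ref{prop:pres}(c) and (G1).
\end{proof}

For Theorem~\ref{thmC}, we also need the usual Selmer group at the single point $X=0$. Statements of this kind are the subject of \cite{Smi}. The one we need follows from the argument above. Let $V_\psi=T_pE\otimes\Qp(\zeta)(\psi)$.

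\begin{proposition}\label{prop:central}
For almost all $\psi$, the Bloch--Kato Selmer group $H^1_f(\QQ,V_\psi)$ is zero.
\end{proposition}

\begin{proof}
The local cohomology of $V_\psi$ vanishes at primes $v\ne p$. At $p$, $H^0$ vanishes and $H^1_f$ is a line. So at $X=0$, the Selmer conditions at $S$ require $\loc w$ to lie in a subspace of codimension $n_0$. By (G3), this subspace is independent of $\br$. As in Proposition~\ref{prop:pres}(a), a non-zero Selmer class therefore forces $\det(F_0N^\circ(0))=0$. Here $F_0$ is a fixed surjective $n\times n'$ matrix over $\cO$ of the form $\diag(*,1_{ds})$.

Put $\cR(N')=\det(F_0N'(0))$, a polynomial of degree at most $n$. In the proof of Lemma~\ref{lem:generic} with $\alpha=0$, we now have $\dim V=c$ and $\Bbbk_0=\Fp$. The degenerate locus has codimension at least one and is defined over $\Fp$. So $\cR(N'+\varpi^Jz)\ne0$ for generic $z$. The proof of Proposition~\ref{prop:main} now applies, with $\fd_3\le n$ in place of \eqref{eq:start}.
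\end{proof}

\section{Proofs of Theorems~\ref{thmB} and~\ref{thmC}}

Let $K\not\subset\Qcyc$ be the cyclic field cut out by $\psi$. Recall that $\zhe(E/\Kcyc)$ is the quotient of $\Sel_0(E/\Kcyc)$ by its intersection with $E(\Kcyc)\otimes\Qp/\Zp$.

\begin{theorem}\label{thm:fields}
Suppose that $\Sel_0(E,\psi)$ is finite, as is the case for almost all $K$. Then $\Sel_0(E/\Qcyc)\to\Sel_0(E/\Kcyc)$ is injective with finite cokernel. Moreover, $\zhe(E/\Kcyc)$ is finite if and only if $\zhe(E/\Qcyc)$ is.
\end{theorem}

\begin{proof}
The quotient of $\Zp[\Gal(K/\QQ)]$ by the norm element is $\cO(\psi)$. By Shapiro's lemma and the irreducibility of $E[p]$, we have an exact sequence
\[
0\to H^1(\Qcyc,\Ep)\to H^1(\Kcyc,\Ep)\to H^1(\Qcyc,W_\psi).
\]
The last map sends $\Sel_0(E/\Kcyc)$ into the finite group $\Sel_0(E,\psi)$. Its kernel on $\Sel_0(E/\Kcyc)$ consists of the classes over $\Qcyc$ that become locally trivial everywhere over $\Kcyc$. The kernels of the local restriction maps are finite, and they vanish at the places not dividing $p\cond\psi$. This proves the first assertion.

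The induced map $\zhe(E/\Qcyc)\to\zhe(E/\Kcyc)$ thus has finite cokernel. By corestriction its kernel is killed by $p$, so it is finite by (A).
\end{proof}

Now suppose that $E$ has good reduction at $p$ with $a_p(E)=0$, and that $K$ is unramified at $p$. Put
\[
\cH=\bigoplus_{w\mid p}H^1(K_{\cyc,w},\Ep),\qquad\cH^\pm=\bigoplus_{w\mid p}E^\pm(K_{\cyc,w})\otimes\Qp/\Zp .
\]
The group $\Sel^\pm_{p^\infty}(E/\Kcyc)$ consists of the classes that lie in $\cH^\pm$ at $p$ and are locally trivial elsewhere. Over each local layer, the formal group of $E$ is torsion-free and is the sum of its plus and minus subgroups. Their intersection is the group of points over $K_w$. See \cite[\S8]{Kob} for $K_w=\Qp$, and \cite[\S\S3.1--3.2]{KO} for unramified $K_w$. The Kummer map onto $\cH$ is surjective by \cite{CG}. Hence
\begin{equation}\label{eq:local}
\cH^++\cH^-=\cH,\qquad\cH^+\cap\cH^-=E(K\otimes\Qp)\otimes\Qp/\Zp ,
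\end{equation}
and the same holds with $\QQ$ in place of $K$.

\begin{theorem}\label{thm:signed}
Suppose that one of $\Sel^\pm_{p^\infty}(E/\Qcyc)^\vee$ is finitely generated over $\Zp$. For almost all $\psi$ unramified at $p$, no prime of height one of $R$ lies in the support of both $\mathfrak X^+_\psi$ and $\mathfrak X^-_\psi$.
\end{theorem}

\begin{proof}
Supersingular reduction implies that $E[p]$ is irreducible, and the hypothesis implies (A). By Theorem~\ref{thm:main} and Proposition~\ref{prop:central}, we may assume that $\Sel_0(E,\psi)$ is finite and that $H^1_f(\QQ,V_\psi)=0$. The same then holds for the conjugates of $\psi$.

We first consider the prime $(\varpi)$. Say that the hypothesis holds for the sign $+$. A class of $\Sel^+_{p^\infty}(E/\Kcyc)$ fixed by $\Gal(\Kcyc/\Qcyc)$ comes from a unique class over $\Qcyc$. Away from $p$, the localizations of that class lie in finite groups, almost all zero. At $p$, write its localization as $h^++h^-$ using \eqref{eq:local} over $\QQ$. The restriction of $h^-$ lies in $\cH^+\cap\cH^-$, which is cofinitely generated over $\Zp$, and local restriction is injective. So the group of fixed classes is cofinitely generated over $\Zp$. By Nakayama's lemma, so is $\Sel^+_{p^\infty}(E/\Kcyc)$. Hence $(\varpi)$ is not in the support of $\mathfrak X^+_\psi$.

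Suppose now that another prime of height one lies in both supports. Let $\alpha$ be a root of it, and put $\mathcal K=\Qp(\zeta,\alpha)$. For a discrete group $B$, write $\mathcal V(B)=(\varprojlim B[p^m])\otimes\mathcal K$. There is a character of $\Gal(\Kcyc/\QQ)$, determined by $\psi$ and $\alpha$, that occurs in both spaces $\mathcal V(\Sel^\pm_{p^\infty}(E/\Kcyc))$. It is non-trivial on $\Gal(\Kcyc/\Qcyc)$, and it is trivial on $\Gal(\Kcyc/K)$ if and only if $\alpha=0$.

Let $V'$ be the twist of $T_pE\otimes\mathcal K$ by the inverse of this character. By inflation and restriction, both eigenspaces are contained in the space $H\subset H^1(\QQ,V')$ of classes unramified outside $p$. Let $H^*\subset H^1(\QQ,V'^*(1))$ be the space of classes unramified outside $p$ and trivial at $p$. There is no local $p$-torsion over $K_{\cyc,w}$ for $w\mid p$. So Poitou--Tate duality and the Euler characteristic formula give $\dim H=1+\dim H^*$.

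The space $H^*$ embeds in $\mathcal V(\Sel_0(E/\Kcyc))$, inside an eigenspace on which $\Gal(\Kcyc/\Qcyc)$ acts non-trivially. Such eigenspaces vanish by Theorem~\ref{thm:fields}. Thus $H$ is a line, and both signed eigenspaces equal $H$.

By \eqref{eq:local}, the localization of $H$ at $p$ lies in $\mathcal V(E(K\otimes\Qp)\otimes\Qp/\Zp)$, on which $\Gal(\Kcyc/K)$ acts trivially. If $\alpha\ne0$, this localization is zero. Then $H\subset\mathcal V(\Sel_0(E/\Kcyc))$, which again contradicts Theorem~\ref{thm:fields}. If $\alpha=0$, then $H\subset H^1_f(\QQ,V')=0$, which is also impossible.
\end{proof}

\begin{remark}\label{rk:KP}
For the characters retained in this proof, $\psi$ does not occur in $E(K)\otimes\overline\QQ$, and each $\psi\chi$ occurs at most once in $E(\Kcyc)\otimes\overline\QQ$. So the right-hand side of the $\psi$-twist of \eqref{eq:KP} is the unit ideal. Whenever the plus and minus main conjectures hold for such a twist, Theorem~\ref{thmC} says that its two signed $p$-adic $L$-functions are coprime, in agreement with Kurihara--Pollack's problem.
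\end{remark}

\end{document}
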